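\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up rates and sets for the Boussinesq equation]{Blow-up rates and blow-up sets for the ``bad'' Boussinesq equation}
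\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the power rates at which solutions of the ``bad'' Boussinesq equation can blow up at a point. For $\delta\in(0,1)$, Charlier constructed Schwartz class solutions with a single blow-up point $x_0$ and $|u(x_0,t)|\asymp (T-t)^{-\delta}$, and he asked whether $\delta\geq 1$ is possible. We prove that every $\delta>0$ occurs, that the blow-up set can be $\{x_0\}$ if and only if $\delta<2$, and that it can be bounded if and only if $\delta\leq 2$.

We also prove that
\begin{itemize}
\item[(i)] blow-up can be faster than any prescribed function,
\item[(ii)] every nonempty closed subset of $\R$ is the blow-up set of some solution,
\item[(iii)] a bounded solution satisfies $|u_x|\leq C(T-t)^{-1/2}$, and this rate is attained.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

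This paper is about the finite-time singularities of real solutions of
\begin{align}\label{bsq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}, \qquad x\in\R,\quad 0\leq t<T.
\end{align}
Boussinesq \cite{B1872} introduced \eqref{bsq} to describe long waves in shallow water. In the linearized equation, a mode of frequency $|\xi|>1$ can grow like $\exp(t|\xi|\sqrt{\xi^2-1})$, whence the name ``bad'' Boussinesq equation. The equation is nevertheless integrable, as the work of Hirota \cite{H1973} and Zakharov \cite{Z1974} showed. Its inverse scattering theory is due to Charlier and Lenells \cite{CL}; the version without the term $u_{xx}$ had been treated by Deift, Tomei and Trubowitz \cite{DTT1982}. We use the class of solutions considered in \cite{CL,C}.

\begin{definition}\label{def:schwartz}
A \emph{Schwartz class solution on $\R\times[0,T)$} is a smooth real solution $u$ of \eqref{bsq} such that $(1+|x|)^k\partial_x^ju$ is bounded on $\R\times[0,T']$ for all integers $j,k\geq0$ and all $T'<T$.
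\end{definition}

Nonexistence of global solutions on a bounded interval was studied in \cite{KL1977,LS1985}. On the line, it is shown in \cite{CL} that every $T>0$ is the maximal existence time of some Schwartz class solution. The closest work to ours is that of Charlier \cite{C}, who described the singularity for a family of such solutions. His main result \cite[Theorem 2.1]{C} gives, for $\delta\in(0,1)$, $T>0$ and $x_0\in\R$, Schwartz class solutions with
\begin{align}\label{charlier}
\pm u(x_0,t)\asymp (T-t)^{-\delta}\quad\text{as }t\to T, \qquad |u(x,t)|\leq C\frac{1+x^2}{(x-x_0)^2}.
\end{align}
Either sign can be prescribed, and the rate can be multiplied by nonnegative powers of iterated logarithms of $1/(T-t)$. He also constructed wave-breaking solutions, for which $u$ stays bounded and $|u_x(x_0,t)|\asymp(T-t)^{-\delta}$ with $\delta\in(0,\frac12)$, as well as analogs for higher derivatives \cite[Theorem 2.3]{C}. At the end of \cite[Section 2]{C} he asks whether $\delta\geq1$ can occur in the first part of \eqref{charlier}, whether there can be several blow-up points, and whether wave breaking can occur with $\delta\geq\frac12$. We know of no later progress on these questions.

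We answer all three. The proof of \eqref{charlier} sums a Neumann series under a smallness condition on the scattering data, and that condition fails at $\delta=1$. We work with large data and express $-u(x_0,t)$ as a variance, which we bound from above and below. An a priori estimate, valid for all solutions, then shows that the threshold for single-point blow-up is $\delta=2$.

\section{Main results}

For positive functions, $f\asymp g$ means that $f/g$ stays between two positive constants in the limit under consideration. Let $\N=\{0,1,\ldots\}$. For $\alpha\in\N^2$ we write $\partial^\alpha=\partial_x^{\alpha_1}\partial_t^{\alpha_2}$ and $|\alpha|=\alpha_1+2\alpha_2$. The \emph{blow-up set} of a function $v$ on $\R\times[0,T)$ is the closed set
\begin{align*}
\B(v):=\{x\in\R: v\text{ is unbounded on }(x-r,x+r)\times[0,T)\text{ for every }r>0\}.
\end{align*}
A \emph{regular rate} is a continuous function $g:(0,s_0]\to(0,\infty)$ such that
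\begin{align}\label{rate}
s\mapsto sg(s)\text{ is nonincreasing},\qquad g(s/2)\leq C_g\,g(s)\quad\text{for some constant }C_g.
\end{align}
For example, $s^{-\delta}$ is a regular rate for each $\delta\geq1$, and so is its product with nonnegative powers of iterated logarithms of $1/s$. We set $\ell_g:=\limsup_{s\to0}s^2g(s)$.

\begin{theorem}\label{thm:main}
For each regular rate $g$, each $T>0$ and each $x_0\in\R$, there is a Schwartz class solution $u$ on $\R\times[0,T)$ such that
\begin{align*}
-u(x_0,t)\asymp g(T-t)\qquad\text{as }t\to T,
\end{align*}
and such that the following holds.
\begin{itemize}
\item[(i)] If $\ell_g=0$, then $\B(u)=\{x_0\}$. Moreover, $u$ extends smoothly to $(\R\setminus\{x_0\})\times[0,T]$ and is bounded on $\{|x-x_0|\geq r\}\times[0,T)$ for each $r>0$.
\item[(ii)] If $0<\ell_g<\infty$, then $\B(u)$ is compact and contains a neighborhood of $x_0$.
\item[(iii)] If $\ell_g=\infty$, then $\B(u)=\R$.
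\end{itemize}
\end{theorem}

In the terminology of parabolic equations \cite{SGKM}, these are single-point, regional and global blow-up. The next theorem shows that the equation itself imposes the thresholds. It requires no decay at infinity.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $u$ is a smooth real solution of \eqref{bsq} on $\R\times[0,T)$, and if $x_-<x_0<x_+$ with $x_-,x_+\notin\B(u)$, then
\begin{align*}
\limsup_{s\to0}\Big(s^2\min_{T-2s\leq t\leq T-s}|u(x_0,t)|\Big)\leq C(x_+-x_-)^2.
\end{align*}
\end{theorem}

Thus if $|u(x_0,t)|\asymp g(T-t)$, then $x_0$ cannot be an isolated blow-up point unless $\ell_g=0$, and $\B(u)$ contains a half-line if $\ell_g=\infty$. Combining the two theorems with \eqref{charlier}, which covers $\delta<1$, we obtain a complete list of power rates.

\begin{corollary}\label{cor:power}
Let $T>0$ and $x_0\in\R$. For every $\delta>0$ there is a Schwartz class solution on $\R\times[0,T)$ with $|u(x_0,t)|\asymp(T-t)^{-\delta}$ as $t\to T$. There is such a solution with $\B(u)=\{x_0\}$ if and only if $\delta<2$, and one with $\B(u)$ bounded if and only if $\delta\leq2$.
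\end{corollary}

\begin{remark}
The second part of \eqref{charlier} cannot be kept in Theorem \ref{thm:main}(i), because it forces $\delta\leq1$; see Remark \ref{rem:inverse square}.
\end{remark}

If the blow-up set is not restricted, then there is no limit on the rate.

\begin{theorem}\label{thm:fast}
For each $T>0$, $x_0\in\R$ and continuous $G:[0,T)\to(0,\infty)$, there is a Schwartz class solution on $\R\times[0,T)$ such that $-u(x_0,t)\geq G(t)$ for all $t$ close to $T$.
\end{theorem}

Our last two results concern blow-up sets and wave breaking. The integer $m$ below corresponds to $q+1$ in \cite{C}.

\begin{theorem}\label{thm:sets}
For each $T>0$, $m\in\N$ and nonempty closed set $E\subset\R$, there is a Schwartz class solution on $\R\times[0,T)$ such that $\partial^\alpha u$ is bounded whenever $|\alpha|<m$, and $\B(\partial^\alpha u)=E$ whenever $|\alpha|=m$. In particular, for $m=0$ we have $\B(u)=E$.
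\end{theorem}

\begin{theorem}\label{thm:wave}
Let $T>0$, $x_0\in\R$ and $m\geq1$.
\begin{itemize}
\item[(i)] If $u$ is a Schwartz class solution on $\R\times[0,T)$ and $\partial^\alpha u$ is bounded for all $|\alpha|<m$, then $\sup_x|\partial^\alpha u(x,t)|\leq C(T-t)^{-1/2}$ for $|\alpha|=m$.
\item[(ii)] There is such a solution with $(-1)^{\alpha_2}\partial^\alpha u(x_0,t)\asymp(T-t)^{-1/2}$ as $t\to T$ for all $|\alpha|=m$.
\end{itemize}
\end{theorem}

Part (i) confirms, in the Schwartz class, the prediction of \cite{C} that exponents $\delta>\frac12$ are impossible. Part (ii) settles the endpoint.

\subsection*{Conclusion and open problems}
The results above answer the first two groups of questions in \cite[Section 2]{C}. They leave the following open.
\begin{enumerate}
\item The solutions of Theorem \ref{thm:main} tend to $-\infty$ at $x_0$, whereas both signs occur in \eqref{charlier}. \emph{Is $u(x_0,t)\asymp +(T-t)^{-\delta}$ possible for $\delta>1$?}
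\item \emph{Does Theorem \ref{thm:upper} remain true with the minimum replaced by the maximum?}
\item Our data are special, and we do not address the third question of \cite{C}. \emph{How does a generic solution behave near its blow-up time?}
\end{enumerate}

\subsection*{Outline}
In Section \ref{sec:tau} we construct solutions $u=6\partial_x^2\log\tau$, where $\tau$ is a continuous superposition of growing modes. Such Fredholm determinant representations are classical, see P\"oppe and Sattinger \cite{PS1988}, and our parametrization of the modes is taken from \cite{CL,C}. We do not use Riemann--Hilbert problems: a local lemma on the zeros of $\tau$ replaces the vanishing lemmas of \cite{DTT1982,CL}.

Section \ref{sec:gas} contains the main estimate. For our data, $\tau(x_0,t)$ is the partition function of a Coulomb gas; this way of reading soliton formulas appears in Loutsenko and Spiridonov \cite{LS2000}. Then $-u(x_0,t)/6$ is the variance of a linear statistic. We bound it from above by a rank-one identity and from below by the argument behind the Cram\'er--Rao inequality.

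Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} by the test function method (see e.g.\ \cite{MP2001}), and Theorems \ref{thm:main} and \ref{thm:fast} in Section \ref{sec:main}. Section \ref{sec:small} proves Theorems \ref{thm:sets} and \ref{thm:wave}. The existence statements there use small data, for which the linear term dominates, as in \cite{C}.

In the constructions we translate $x_0$ to $0$ and write $s=T-t$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Tau functions}\label{sec:tau}

\subsection{Background}
The bilinear form of \eqref{bsq} is
\begin{align}\label{bil}
\tau\tau_{tt}-\tau_t^2=\tau\tau_{xx}-\tau_x^2+\tau\tau_{xxxx}-4\tau_x\tau_{xxx}+3\tau_{xx}^2.
\end{align}
Where $\tau>0$, it says that $W=\log\tau$ satisfies $W_{tt}=W_{xx}+W_{xxxx}+6W_{xx}^2$, so that $u=6W_{xx}$ solves \eqref{bsq}.

We use Hirota's formula \cite{H1973} in the following form. Let $c_j,p_j,q_j\in\C$, $1\leq j\leq n$, satisfy $p_j\neq q_k$ for all $j,k$ and $p_j^2+p_jq_j+q_j^2=-\frac14$. Then
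\begin{align}\label{hirota}
\tau=\sum_{S\subset\{1,\ldots,n\}}\det\Big[\frac{p_j-q_j}{p_j-q_k}\Big]_{j,k\in S}\ \prod_{j\in S}c_je^{(p_j-q_j)x+i\sqrt3(p_j^2-q_j^2)t}
\end{align}
solves \eqref{bil}. Indeed, \eqref{hirota} is the $n$-soliton solution of the bilinear KP equation $(D_1^4+3D_2^2-4D_1D_3)\tau\cdot\tau=0$ \cite[Chapter 3]{MJD} at $t_1=x$, $t_2=i\sqrt3\,t$, and the constraint on $p_j,q_j$ gives $\partial_{t_3}\tau=-\frac14\partial_{t_1}\tau$.

\subsection{Absence of a first zero}
The next lemma reduces to a statement about weighted homogeneous polynomial solutions. For the related generalized Okamoto polynomials and their real zeros, see \cite{CD2017,RS2024}; we do not need those results.

\begin{lemma}\label{lem:zero}
Let $\tau$ be a smooth real solution of \eqref{bil} on $[x_1-\epsilon,x_1+\epsilon]\times[t_1-\epsilon,t_1]$ that is positive for $t<t_1$. If the Taylor series of $\tau$ at $(x_1,t_1)$ is not identically zero, then $\tau(x_1,t_1)>0$.
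\end{lemma}

\begin{proof}
Take $(x_1,t_1)=(0,0)$ and give $x$ and $t$ the weights $1$ and $2$. Let $P$ be the nonzero homogeneous part of lowest weight $d$ of the Taylor series, and suppose that $d\geq1$. As $\lambda\to0$, the functions $\lambda^{-d}\tau(\lambda x,\lambda^2t)$ converge to $P$ with all derivatives, locally uniformly on $\{t\leq0\}$. Hence $P\geq0$ for $t\leq 0$, and
\begin{align}\label{P}
PP_{tt}-P_t^2=PP_{xxxx}-4P_xP_{xxx}+3P_{xx}^2.
\end{align}
Write $P=t^bP_1$ with $P_1(x,0)\not\equiv0$. If $b\geq1$, the left side of \eqref{P} is $-bt^{2b-2}P_1(x,0)^2+O(t^{2b-1})$ and the right side is $O(t^{2b})$, which is impossible. So $b=0$, and for $t<0$
\begin{align*}
P(x,t)=c\prod_{j=1}^d\big(x-z_j\sqrt{-t}\,\big),\qquad\sum_{j=1}^dz_j=0.
\end{align*}
The sum vanishes because $P$ contains only integer powers of $t$.

Where $P\neq0$, the function $W=\log P$ satisfies $W_{tt}=W_{xxxx}+6W_{xx}^2$. Suppose that some $z_j$ is real. Its multiplicity $k$ is at least $2$ since $P\geq0$. As $\zeta=x-z_j\sqrt{-t}\to0$ we have $W_{xxxx}+6W_{xx}^2\sim6k(k-1)\zeta^{-4}$ but $W_{tt}=O(\zeta^{-2})$, a contradiction. Hence no $z_j$ is real.

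Since $\sum z_j=0$, both $W_t$ and $W_{tt}$ are $O(x^{-2})$ as $|x|\to\infty$, locally uniformly in $t<0$. Using $\mathrm{p.v.}\int_\R\frac{dx}{x-z}=i\pi\sgn\im z$ and taking real parts, we find
\begin{align*}
\int_\R W_t\,dx=\frac1{2\sqrt{-t}}\int_\R\sum_j\frac{z_j\,dx}{x-z_j\sqrt{-t}}=-\frac{\pi}{2\sqrt{-t}}\sum_j|\im z_j|.
\end{align*}
This is strictly decreasing in $t$, whereas $\int_\R W_{tt}\,dx=6\int_\R W_{xx}^2\,dx\geq0$. Therefore $d=0$.
\end{proof}

\subsection{A family of solutions}
Let $\omega=e^{2\pi i/3}$ and $\Y=\{y\in\R:|y|>2\}$, and define
\begin{align*}
\xi(y)=\frac{y+y^{-1}}2,\quad\Omega(y)=\frac{y^2-y^{-2}}4,\quad p(y)=\frac{\omega y-\bar\omega y^{-1}}{2\sqrt3},\quad q(y)=\frac{\bar\omega y-\omega y^{-1}}{2\sqrt3}.
\end{align*}
Direct computation gives
\begin{gather*}
p-q=i\xi,\qquad i\sqrt3(p^2-q^2)=\Omega,\qquad p^2+pq+q^2=-\tfrac14,\\
p(y)-q(y')=\frac{\omega y-\bar\omega y'}{2\sqrt3}\Big(1+\frac1{yy'}\Big).
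\end{gather*}
Let $\Sigma$ be the set of $y\in\C$ such that $|y|>\frac32$ and either $|\arg y|<\frac\pi{12}$ or $|\arg(-y)|<\frac\pi{12}$. For $y,y'\in\Sigma$, the lines $\omega y\R$ and $\bar\omega y'\R$ meet at an angle of at least $\frac\pi6$. Hence
\begin{align}\label{sep}
|p(y)-q(y')|\geq c(|y|+|y'|),\qquad\Big|\frac{p(y)-q(y)}{p(y)-q(y')}\Big|\leq\frac{C_0|y|}{|y|+|y'|},\qquad y,y'\in\Sigma.
\end{align}
By Hadamard's inequality, the holomorphic functions
\begin{align}\label{had}
D_n(y_1,\ldots,y_n):=\det\Big[\frac{p(y_j)-q(y_j)}{p(y_j)-q(y_k)}\Big]_{j,k=1}^n\quad\text{satisfy}\quad|D_n|\leq C_0^nn^{n/2}\ \text{ on }\Sigma^n.
\end{align}
On $\Y$ we have $q=\bar p$, so Cauchy's determinant formula gives $D_n=\prod_{j<k}A(y_j,y_k)\geq0$ on $\Y^n$, where
\begin{align}\label{A}
A(y,y')=\frac{|p(y)-p(y')|^2}{|p(y)-q(y')|^2}=\frac{(1-r)^2}{1+r+r^2}\cdot\frac{1-z+z^2}{(1+z)^2},\qquad r=\frac{y'}y,\quad z=\frac1{yy'}.
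\end{align}

We call a smooth function $f:\R\to\C$ \emph{admissible} if $f=0$ on $[-2,2]$, $f(-y)=\overline{f(y)}$, and every derivative of $f$ is $O(e^{\epsilon y^2})$ for every $\epsilon>0$. For such an $f$ and $s=T-t>0$, set
\begin{align}\label{tau}
\tau(x,t):=1+\sum_{n=1}^\infty\frac1{n!}\int_{\Y^n}D_n(y_1,\ldots,y_n)\prod_{j=1}^nf(y_j)e^{i\xi(y_j)x-s\Omega(y_j)}\frac{dy_j}{|y_j|}.
\end{align}

\begin{proposition}\label{prop:sol}
If $f$ is admissible, then $\tau$ is a positive solution of \eqref{bil} on $\R\times(-\infty,T)$, and $u:=6\partial_x^2\log\tau$ is a Schwartz class solution on $\R\times[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{had}, the series and all its derivatives converge locally uniformly on $\C\times(-\infty,T)$. Thus $\tau$ is smooth, and entire in $x$. The substitution $y_j\to-y_j$ shows that $\tau$ is real for real $x$. Also $\tau\to1$ as $t\to-\infty$, uniformly for $x\in\R$.

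Replace $f(y)\,dy/|y|$ by finitely supported measures that give Riemann sums with mesh tending to zero. Since $D_n$ vanishes when two arguments coincide, \eqref{tau} then takes the form \eqref{hirota} and solves \eqref{bil}. For each $\epsilon>0$, the integrals of $e^{-\epsilon y^2}$ against the total variations of these measures stay bounded. So \eqref{had} allows us to pass to the limit in the series and its derivatives, and $\tau$ solves \eqref{bil}.

By Cauchy's estimates, $|\partial_{y_1}^kD_n|\leq C_kC_0^nn^{n/2}$ on $\Y^n$, and $\xi'\geq\frac38$ on $\Y$. Repeated integration by parts in $y_1$ therefore shows that $\tau-1$ and its $x$-derivatives are $O(|x|^{-k})$ as $|x|\to\infty$ for every $k$, locally uniformly in $t<T$.

It follows that if $\tau$ had a zero, there would be one, say $(x_1,t_1)$, with $t_1<T$ minimal, and $\tau>0$ for $t<t_1$. The entire function $\tau(\cdot,t_1)$ is not identically zero, so this contradicts Lemma \ref{lem:zero}. Hence $\tau$ is bounded below by a positive constant on $\R\times[0,T']$ for each $T'<T$, and the claim follows.
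\end{proof}

If $f$ is even, then $u$ is even in $x$. If in addition $f$ is analytic and grows at most exponentially, we can locate the blow-up set.

\begin{lemma}\label{lem:regular}
There is an absolute constant $C_1$ with the following property. Suppose that $f$ is admissible and even, and that $f|_{(3,\infty)}$ extends holomorphically to $\{|y|>3,\ |\arg y|<\frac\pi{12}\}$ with $|f(y)|\leq Ce^{\gamma|y|}$ for some $\gamma>0$. Then for each $R>C_1\gamma$, the solution $u$ extends to a bounded smooth function on $\{|x|\geq R\}\times[0,T]$.
\end{lemma}

\begin{proof}
It suffices to consider $x>0$. Let $\Gamma\subset\Sigma$ consist of the segment $[2,4]$, the ray $4+e^{i\pi/16}[0,\infty)$, and their images under $y\mapsto-\bar y$. Since $\re\Omega\geq c|y|^2$ on $\Sigma$, Cauchy's theorem allows us to replace $\Y$ by $\Gamma$ in \eqref{tau} for $s>0$, the factor $|y_j|$ being continued analytically as $\pm y_j$. On the two rays, $\im\xi\geq c_1(|y|-4)$ for an absolute constant $c_1>0$. So on these rays
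\begin{align*}
|f(y)e^{i\xi(y)x-s\Omega(y)}|\leq Ce^{-(c_1x-\gamma)(|y|-4)},\qquad x>0,\ s\geq0.
\end{align*}
Let $C_1=1/c_1$. By \eqref{had}, the deformed series and all its derivatives converge uniformly, and are bounded, for $x\geq R$ and $0\leq s\leq T$. The sum is real analytic in $x>C_1\gamma$, including at $s=0$.

In the $n$th term, the integral over $y_1$ is $O(C_0^nn^{n/2}/x)$ as $x\to\infty$. On the rays this follows from the last display, and on the segments from one integration by parts. So $\tau\to1$ as $x\to\infty$, uniformly for $0\leq s\leq T$. In particular, $\tau(\cdot,T)$ does not vanish to infinite order at any $x>C_1\gamma$, and Lemma \ref{lem:zero} gives $\tau(x,T)>0$ there. Thus $\tau\geq c$ on $[R,\infty)\times[0,T]$.
\end{proof}

\section{Analysis of $\tau$ at $x=0$}\label{sec:gas}

Let $\mu\neq0$ be a positive measure on $[0,\infty)$ with $\int\frac{d\mu(\kappa)}{1+\kappa}<\infty$. Fix a smooth even function $\chi:\R\to[0,1]$ that vanishes on $[-2,2]$ and equals $1$ outside $[-3,3]$, and set
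\begin{align}\label{f}
\sigma(z):=\int\frac{d\mu(\kappa)}{\kappa+z},\qquad f(y):=\chi(y)\exp\big(\tfrac14y^2\sigma(y^2)\big).
\end{align}
The function $\sigma$ decreases strictly to $0$ on $(0,\infty)$, and
\begin{align}\label{sigma}
|\sigma(z)|\leq\sqrt2\,\sigma(|z|)\qquad\text{for }\re z>0.
\end{align}
By Cauchy's estimates, $f$ is admissible. This section proves the following result.

\begin{proposition}\label{prop:rate}
The solution associated with \eqref{f} satisfies $-u(0,T-s)\asymp\sigma^{-1}(s)$ as $s\to0$, where $\sigma^{-1}$ is the inverse function of $\sigma$.
\end{proposition}

Throughout the section, $s$ is small and the constants may depend on $\mu$ but not on $s$. Let $\psi_\kappa(y)=y^2/(\kappa+y^2)$ and define
\begin{align*}
L:=\sqrt{\sigma^{-1}(s)},\qquad N:=\frac14\int\psi_\kappa(L)^2\,d\mu(\kappa).
\end{align*}
As $s$ decreases to $0$, $L$ tends to infinity and $N$ is nondecreasing, so $N\geq c$. We have
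\begin{align*}
w(y)&:=\frac{f(y)e^{-s\Omega(y)}}{|y|}=\frac{\chi(y)}{|y|}e^{V(y)+s/(4y^2)},\\
V(y)&:=\frac{y^2}4\big(\sigma(y^2)-\sigma(L^2)\big)=\frac14\Big(1-\frac{y^2}{L^2}\Big)\int\psi_\kappa(y)\psi_\kappa(L)\,d\mu(\kappa).
\end{align*}
The ratio $\psi_\kappa(y)/\psi_\kappa(L)$ lies between $1$ and $y^2/L^2$, and $y\psi_\kappa'=2\psi_\kappa(1-\psi_\kappa)$. Therefore
\begin{gather}
V(y)\leq N\Big(1-\frac{y^2}{L^2}\Big)\ \text{ on }\Y,\qquad V(y)\geq\frac{3N}{64}\ \text{ on }\Big[\frac L4,\frac L2\Big],\label{V1}\\
|(y\partial_y)^kV(y)|\leq CN\Big(1+\frac{y^2}{L^2}\Big)^2,\qquad k=1,2.\label{V2}
\end{gather}

At $x=0$ every term of \eqref{tau} is nonnegative. We can thus define a probability measure on finite configurations $(y_1,\ldots,y_n)$ of points of $\Y$ by
\begin{align}\label{E}
\E\Psi:=\frac1{\tau(0,t)}\sum_{n=0}^\infty\frac1{n!}\int_{\Y^n}\Psi\,\pi_n\,dy_1\cdots dy_n,\qquad\pi_n:=\prod_{j<k}A(y_j,y_k)\prod_{j=1}^nw(y_j).
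\end{align}
Let $X=\sum_j\xi(y_j)$ and $S_k=\sum_j|y_j|^k$. Then $\tau(x,t)=\tau(0,t)\E e^{ixX}$, and $\E X=0$ by symmetry. Hence
\begin{align}\label{var}
u(0,t)=-6\,\E X^2,
\end{align}
and we have to show that $\E X^2\asymp L^2$.

\subsection{The correlation operator}
Let $v=\sqrt{w|\xi|}$, and let $M$ be the integral operator on $L^2(\Y)$ with kernel
\begin{align*}
M(y,y')=\frac{i\sgn(y)\,v(y)v(y')}{p(y)-\overline{p(y')}}.
\end{align*}
Then $\det[M(y_j,y_k)]_{j,k=1}^n=\pi_n$. We identify functions of $y$ with multiplication operators, and write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator norm and the trace norm.

\begin{lemma}\label{lem:K}
The operator $M$ is trace class and $I+M$ is invertible. For $k,k'>0$, the operator $K:=M(I+M)^{-1}$ satisfies
\begin{align*}
\big\||y|^kK\big\|\leq CL^k,\qquad\big\||y|^kK\big\|_1\leq CNL^k,\qquad\big\||y|^kK|y|^{k'}\big\|\leq CL^{k+k'},
\end{align*}
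where $C$ depends on $k$ and $k'$. The operators $K|y|^k$ and $|y|^kK|y|^{k'}$ are trace class.
\end{lemma}

\begin{proof}
For $b\in\{2,4,8,\ldots\}$, let $\Pi_b$ be the indicator function of $\{b<|y|\leq2b\}$. By \eqref{sep}, we can cut this set into a number of intervals, independent of $b$, on each of which
\begin{align*}
|p(y)-p(y_*)|\leq\tfrac12|p(y_*)-q(y')|\qquad\text{for all }y'\in\Y,
\end{align*}
where $y_*$ is the midpoint. On each interval we expand
\begin{align*}
\frac1{p(y)-q(y')}=\sum_{l=0}^\infty\frac{(p(y_*)-p(y))^l}{(p(y_*)-q(y'))^{l+1}}.
\end{align*}
By \eqref{V1}, $v(y)^2\leq Ce^{N(1-y^2/L^2)}$. So the $l$th term contributes to $\Pi_bM$ an operator of rank one and of norm at most
\begin{align*}
C2^{-l}\Big(\int_{b<|y|\leq2b}v(y)^2\,dy\int_\Y\frac{v(y')^2\,dy'}{(b+|y'|)^2}\Big)^{1/2}\leq C2^{-l}e^{N(1-b^2/(2L^2))}.
\end{align*}
Hence the $j$th singular value of $\Pi_bM$ is at most $Ce^{-cj}e^{N(1-b^2/(2L^2))}$. In particular, $M$ is trace class.

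Write $M=JH$ with $J=\sgn(y)$. The kernel $H$ is Hermitian, and $\im p=\xi/2$ has the sign of $y$. The formula
\begin{align*}
\frac{\pm i}{p(y)-\overline{p(y')}}=\int_0^\infty e^{\pm ip(y)\zeta}\,\overline{e^{\pm ip(y')\zeta}}\,d\zeta,\qquad\pm y,\pm y'>2,
\end{align*}
shows that the block of $H$ on $L^2(2,\infty)$ is nonnegative and that its block on $L^2(-\infty,-2)$ is nonpositive. The off-diagonal blocks cancel in $M+M^*=JH+HJ$, so $M+M^*\geq0$. Consequently $\|(I+M)\phi\|^2\geq\|\phi\|^2+\|M\phi\|^2$ for all $\phi$. Thus $I+M$ is invertible, and $(I+M)^{-1}$ and $K$ are contractions.

The $j$th singular value of $\Pi_bK$ is therefore at most $\min\{1,Ce^{-cj}e^{N(1-b^2/(2L^2))}\}$. Treating $b\leq2L$ and $b>2L$ separately and using $N\geq c$, we obtain
\begin{align*}
\|\Pi_bK\|\leq Ce^{-cb^2/L^2},\qquad\|\Pi_bK\|_1\leq CNe^{-cb^2/L^2}.
\end{align*}
The same bounds hold for $K\Pi_b$, because $K^*=JKJ$. They thus hold for $\Pi_bK\Pi_{b'}$ with $b$ replaced by $\max\{b,b'\}$. Summing over $b$ and $b'$ proves the lemma.
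\end{proof}

For bounded $\phi$, Fredholm's expansion of the determinant \cite[Chapter 3]{S2005} gives
\begin{align*}
\E\prod_j(1+\phi(y_j))=\frac{\det(I+(1+\phi)M)}{\det(I+M)}=\det(I+\phi K).
\end{align*}
Comparing the terms of first and second order in $\phi$ yields
\begin{align}\label{mom}
\E\sum_j\phi(y_j)=\tr(\phi K),\qquad\E\sum_{j\neq k}\phi(y_j)\phi(y_k)=(\tr\phi K)^2-\tr(\phi K\phi K).
\end{align}
By truncation, \eqref{mom} extends to $\phi$ of polynomial growth. With Lemma \ref{lem:K}, this implies
\begin{align}\label{mom2}
\E S_k\leq C_kNL^k\quad(k>0),\qquad\E\sum_{j\neq k}|y_jy_k|\leq CN^2L^2.
\end{align}

\subsection{The upper bound}
\begin{lemma}\label{lem:up}
We have $\E X^2\leq CL^2$.
\end{lemma}

\begin{proof}
The operator $pM-M\bar p$ has kernel $i\sgn(y)v(y)v(y')$, so it has rank one. Since $(I+M)^{-1}=I-K$ and $p-\bar p=i\xi$, the operator
\begin{align*}
\mathcal R:=(I+M)^{-1}(pM-M\bar p)(I+M)^{-1}=pK-K\bar p-iK\xi K
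\end{align*}
also has rank one. By \eqref{mom} and $\tr(\xi K)=\E X=0$,
\begin{align*}
\tr(\xi\mathcal R)=i\tr(\xi^2K)-i\tr(\xi K\xi K)=i\,\E X^2.
\end{align*}
The trace of an operator of rank one is bounded in modulus by its operator norm. As $|p|,|\xi|\leq|y|$, Lemma \ref{lem:K} gives
\begin{equation*}
\E X^2\leq\|\xi\mathcal R\|\leq\|\xi pK\|+\|\xi K\bar p\|+\|\xi K\|^2\leq CL^2.\qedhere
\end{equation*}
\end{proof}

\subsection{The lower bound}
We first show that the bounds \eqref{mom2} for $\E S_1$ and $\E S_2$ are of the right order.

\begin{lemma}\label{lem:mass}
We have $\E S_1\geq cNL$ and $\E S_2\geq cNL^2$.
\end{lemma}

\begin{proof}
Let $\mathcal I=[L/4,L/2]$ and $\theta=\E S_1/L$. We claim that
\begin{align}\label{avg}
\frac1{|\mathcal I|}\int_{\mathcal I}\log A(y,y')\,dy\geq-\frac{C|y'|}L,\qquad y'\in\Y.
\end{align}
If $|y'|\leq L/8$, then $|\log A|\leq C|y'/y|$ by \eqref{A}. If $|y'|>L/8$, then $A\geq c(y-y')^2/y'^2$, and the left side of \eqref{avg} is at least $-C$ because the logarithm is locally integrable. This proves the claim.

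Singling out one point in \eqref{E}, and then using \eqref{V1}, Jensen's inequality and \eqref{avg}, we get
\begin{align*}
4\theta\geq\E\,\#\{j:y_j\in\mathcal I\}=\int_{\mathcal I}w(y)\,\E\prod_jA(y,y_j)\,dy\geq\frac12\exp\Big(\frac{3N}{64}-C\theta\Big).
\end{align*}
So either $C\theta\geq3N/128$ or $\theta\geq\frac18e^{3N/128}$. In both cases $\theta\geq cN$. The second assertion follows from H\"older's inequality $\E S_1\leq(\E S_{1/2})^{2/3}(\E S_2)^{1/3}$ and \eqref{mom2}.
\end{proof}

\begin{lemma}\label{lem:low}
We have $\E X^2\geq cL^2$.
\end{lemma}

\begin{proof}
Let $h\geq0$ be a smooth even function that vanishes on $[-3,3]$ and equals $y^2$ for $|y|\geq4$. Let $\Dc=\sum_jh(y_j)\partial_{y_j}$. Then $\sum_j\partial_{y_j}(h(y_j)\pi_n)=Y\pi_n$, where
\begin{align*}
Y:=\sum_j\big(h'+h(\log w)'\big)(y_j)+\sum_{j<k}\Dc\log A(y_j,y_k).
\end{align*}
The function $Y$ is smooth and has polynomial growth, since $\log w$ is smooth for $|y|\geq 3$ and $(h(y)-h(y'))/(y-y')$ is smooth. Integration by parts in \eqref{E} gives $\E[\Dc X]=-\E[XY]$ and $\E Y^2=-\E[\Dc Y]$. The sums over $n$ converge absolutely by \eqref{had}. The Cauchy--Schwarz inequality now yields
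\begin{align}\label{CR}
(\E[\Dc X])^2\leq\E X^2\cdot\E|\Dc Y|.
\end{align}
Since $\xi'\geq\frac38$, we have $\Dc X\geq\frac38(S_2-4S_1)$. By Lemma \ref{lem:mass} and \eqref{mom2}, it follows that for small $s$
\begin{align}\label{DX}
\E[\Dc X]\geq cNL^2.
\end{align}

It remains to estimate $\Dc Y$. Put $\beta(y)=h(y)/y$. Then $|\beta'|\leq C$ and $|(h\beta')'|\leq C|y|$ on $\R$. As $(h\partial_y)^2=\beta^2(y\partial_y)^2+h\beta'\,y\partial_y$, the bound \eqref{V2} gives
\begin{align*}
\big|h\big(h'+h(\log w)'\big)'\big|\leq CNy^2(1+y^2/L^2)^2.
\end{align*}
For the pair terms, we may assume that $|y'|\leq|y|$. Write \eqref{A} as $\log A=a_1(r)+a_2(z)$, where $-1\leq r<1$ and $|z|\leq\frac14$. For $k=1,2$,
\begin{align*}
|(r\partial_r)^ka_1|\leq\frac{C|r|}{(1-r)^k},\qquad|(z\partial_z)^ka_2|\leq C|z|.
\end{align*}
Since $\Dc r=r(\beta(y')-\beta(y))$, we have
\begin{align*}
\Dc^2a_1=\big(\beta(y')-\beta(y)\big)^2(r\partial_r)^2a_1+\big((h\beta')(y')-(h\beta')(y)\big)\,r\partial_ra_1.
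\end{align*}
The two coefficients are $O(y^2(1-r)^2)$ and $O(y^2(1-r))$ respectively, because $|y-y'|=|y|(1-r)$. Hence $|\Dc^2a_1|\leq Cy^2|r|=C|yy'|$. Similarly, $\Dc z=-z(\beta(y)+\beta(y'))$ gives $|\Dc^2a_2|\leq Cy^2|z|\leq C|yy'|$. Altogether,
\begin{align*}
|\Dc Y|\leq CN\big(S_2+L^{-2}S_4+L^{-4}S_6\big)+C\sum_{j\neq k}|y_jy_k|,
\end{align*}
so $\E|\Dc Y|\leq CN^2L^2$ by \eqref{mom2}. Inserting this and \eqref{DX} in \eqref{CR} proves the lemma.
\end{proof}

Proposition \ref{prop:rate} follows from \eqref{var} and Lemmas \ref{lem:up} and \ref{lem:low}.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We prove a local and quantitative statement. All constants in its proof are absolute.

\begin{proposition}\label{prop:apriori}
Let $x_-<x_0<x_+$ and $\rho,s>0$. Let $J=[x_--\rho,x_++\rho]$, and let $r$ be the length of $J$. Suppose that $u$ is a smooth real solution of \eqref{bsq} on $J\times[T-2s,T-s]$, and that $|u|\leq B$ when $x\in J\setminus(x_-,x_+)$. Then
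\begin{align*}
\min_{T-2s\leq t\leq T-s}|u(x_0,t)|\leq C\Big(1+B+\frac1{\rho^2}+\frac{r^2}{s^2}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Choose a smooth $\eta\geq0$, supported in $(T-2s,T-s)$, with $\int\eta\,dt=1$ and $(\eta'')^2\leq Cs^{-4}\eta$. A rescaled fourth power of a bump function has these properties. Define
\begin{align*}
U(x)=\int u\eta\,dt,\qquad Q(x)=\int u^2\eta\,dt,\qquad\Theta=U''+U+Q.
\end{align*}
Then $U^2\leq Q$, and \eqref{bsq} gives
\begin{align}\label{Theta}
|\Theta''|=\Big|\int u\eta''\,dt\Big|\leq Cs^{-2}Q^{1/2}.
\end{align}
The minimum in the statement is at most $|U(x_0)|$, since $u(x_0,\cdot)$ either vanishes somewhere or has constant sign. Put $\Lambda=1+B+\rho^{-2}$, $\Lambda_1=\Lambda+r^2/s^2$ and $\Theta_*=\max_J|\Theta|$.

\medskip\noindent\emph{Step 1: $\Theta_*\leq C\Lambda_1^2$.}
On each of the two intervals that form $J\setminus(x_-,x_+)$, average $\Theta$ against a bump function that is symmetric about the midpoint. After two integrations by parts, both averages are seen to be $O(\Lambda^2)$. On $J$, the function $\Theta$ differs from an affine function by at most $r\int_J|\Theta''|$. At the two midpoints this affine function is therefore $O(\Lambda^2+r\int_J|\Theta''|)$. The same bound then holds on all of $J$, because the midpoints are at least $\rho$ apart and lie within $\rho/2$ of the ends of $J$. By \eqref{Theta},
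\begin{align}\label{step1}
\Theta_*\leq C\Lambda^2+Cs^{-2}r^{3/2}\Big(\int_JQ\Big)^{1/2}.
\end{align}
Next, let $0\leq\varphi\leq1$ be a cutoff supported in $J$, with $\varphi=1$ on $[x_-,x_+]$ and $|\varphi''|\leq C\rho^{-2}$. We have
\begin{align}\label{test}
\int Q\varphi=\int\Theta\varphi-\int U(\varphi+\varphi'').
\end{align}
Using $|U|\leq\frac12(1+Q)$, and the bounds $|U|\leq B$ and $Q\leq B^2$ outside $(x_-,x_+)$, we deduce that $\int_JQ\leq Cr(\Theta_*+\Lambda^2)$. Hence \eqref{step1} gives $\Theta_*\leq C\Lambda^2+Cr^2s^{-2}(\Theta_*+\Lambda^2)^{1/2}$, and so $\Theta_*\leq C\Lambda_1^2$.

\medskip\noindent\emph{Step 2: $|U(x_0)|\leq C\Lambda_1$.}
Let $\ell=\Lambda_1^{-1/2}$, so that $\ell\leq\min\{1,\rho\}$, and let $J'=[x_0-\ell/2,x_0+\ell/2]$. Use \eqref{test} with a cutoff supported in $[x_0-\ell,x_0+\ell]$ that equals $1$ on $J'$ and satisfies $(\varphi'')^2\leq C\ell^{-4}\varphi$. By Step 1 and Young's inequality,
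\begin{align*}
\int Q\varphi\leq C\Lambda_1^2\ell+\frac12\int Q\varphi+C\ell(1+\ell^{-4}).
\end{align*}
So $\int_{J'}Q\leq C\Lambda_1^2\ell$. It follows that $\int_{J'}|U|\leq C\Lambda_1\ell$ and, as $U''=\Theta-U-Q$, that $\int_{J'}|U''|\leq C\Lambda_1^2\ell$. Therefore
\begin{equation*}
|U(x_0)|\leq\frac C\ell\int_{J'}|U|+C\ell\int_{J'}|U''|\leq C\Lambda_1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $x_\pm\notin\B(u)$, Proposition \ref{prop:apriori} applies with some $B$ and some $\rho\leq x_+-x_-$ that do not depend on $s$. Then $r\leq3(x_+-x_-)$. Multiply the estimate by $s^2$ and let $s\to0$.
\end{proof}

\begin{remark}\label{rem:inverse square}
Suppose that $|u(x,t)|\leq C|x-x_0|^{-2}$ near $x_0$, as in \eqref{charlier}. Proposition \ref{prop:apriori} with $x_\pm=x_0\pm\sqrt s$ and $\rho=\sqrt s$ shows that the minimum is $O(1/s)$. So a rate $(T-t)^{-\delta}$ with $\delta>1$ is impossible under this bound.
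\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fast}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{rate}, $g$ is a decreasing bijection from $(0,s_0]$ onto $[z_0,\infty)$, where $z_0=g(s_0)$. Moreover, $zg^{-1}(z)$ is nondecreasing and $g^{-1}(C_gz)\leq\frac12g^{-1}(z)$. Let $\mu$ be the measure on $[z_0,\infty)$ with $\mu([z_0,z])=zg^{-1}(z)$. By Fubini's theorem,
\begin{align*}
\sigma(z)=\int_{z_0}^\infty\frac{\kappa g^{-1}(\kappa)}{(\kappa+z)^2}\,d\kappa.
\end{align*}
Splitting the integral at $\kappa=z$, we obtain for $z\geq z_0$
\begin{align*}
\frac12g^{-1}(z)\leq\sigma(z)\leq g^{-1}(z)+\int_z^\infty g^{-1}(\kappa)\frac{d\kappa}\kappa\leq Cg^{-1}(z).
\end{align*}
In particular, $\mu$ satisfies the assumption of Section \ref{sec:gas}. Together with \eqref{rate}, these bounds give $\sigma^{-1}(s)\asymp g(s)$. Let $u$ be the solution associated with \eqref{f}. By Propositions \ref{prop:sol} and \ref{prop:rate}, $u$ is a Schwartz class solution and $-u(0,T-s)\asymp g(s)$. In particular, $0\in\B(u)$.

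We also have $\limsup_{y\to\infty}y\sigma(y^2)\leq C\sqrt{\ell_g}$. If $\ell_g=0$, then by \eqref{sigma} Lemma \ref{lem:regular} applies with every $\gamma>0$, which proves (i). If $\ell_g<\infty$, it applies with some $\gamma$, so $\B(u)$ is compact.

Finally, suppose that $r>0$ and $r\notin\B(u)$. Then $-r\notin\B(u)$, because $u$ is even in $x$. Since $g$ is decreasing, Theorem \ref{thm:upper} gives $\ell_g\leq Cr^2$, with $C$ independent of $r$. So $\B(u)$ contains every $x$ with $Cx^2<\ell_g$. This completes the proof of (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Choose $\kappa_n\geq1$ such that, for all large $n$, $\kappa_n\geq nG(T-s)$ whenever $2^{-n}\leq s\leq2^{1-n}$. Let $\mu=\sum_{n\geq1}2^{2-n}\kappa_n\delta_{\kappa_n}$. Then $\int\frac{d\mu}{1+\kappa}\leq4$ and $\sigma(\kappa_n)\geq2^{1-n}$. Hence $\sigma^{-1}(s)\geq\kappa_n$ for small $s\leq2^{1-n}$, and so $\sigma^{-1}(s)/G(T-s)\to\infty$ as $s\to0$. The claim follows from Propositions \ref{prop:sol} and \ref{prop:rate}.
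\end{proof}

\section{Proofs of Theorems \ref{thm:sets} and \ref{thm:wave}}\label{sec:small}

For admissible $f$, define
\begin{align*}
F(x,t):=\int_\Y f(y)e^{i\xi(y)x-s\Omega(y)}\frac{dy}{|y|},\qquad I_k(s):=\int_\Y|f(y)|\,|y|^ke^{-s\Omega(y)}\frac{dy}{|y|}.
\end{align*}
Thus $F$ is the term $n=1$ of \eqref{tau}.

\begin{lemma}\label{lem:lin}
There is an $\epsilon_0\in(0,1)$ such that if $I_1(0)\leq\epsilon_0$, then for every $\alpha\in\N^2$,
\begin{align*}
|\partial^\alpha u-6\partial^\alpha F_{xx}|\leq C_\alpha I_{|\alpha|+1}(s),\qquad x\in\R,\ s>0.
\end{align*}
\end{lemma}

\begin{proof}
We show that $|\partial^\alpha(\log\tau-F)|\leq CI_{k-1}$ whenever $k:=|\alpha|\geq2$. Note that $I_k$ is nondecreasing in $k$. By \eqref{had}, $|\tau-1|\leq\frac12$ if $\epsilon_0$ is small.

Applying $\partial^\alpha$ multiplies the $n$th integrand in \eqref{tau} by
\begin{align*}
\Big(\sum_ji\xi(y_j)\Big)^{\alpha_1}\Big(\sum_j\Omega(y_j)\Big)^{\alpha_2}=\sum_j(i\xi(y_j))^{\alpha_1}\Omega(y_j)^{\alpha_2}+O\Big(n^k\sum_{j\neq l}|y_j|^{k-1}|y_l|\Big).
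\end{align*}
The left side is at most $n^k\sum_j|y_j|^k$ in modulus, so $|\partial^\alpha\tau|\leq CI_{|\alpha|}$; this holds for every $\alpha\neq0$. The error term contributes $O(I_{k-1})$ to $\partial^\alpha\tau$. By symmetry, the sum on the right can be replaced by $n$ times its term $j=1$. Expanding $D_n$ along its first column and using \eqref{sep}, we find
\begin{align*}
|D_n(y_1,\ldots,y_n)-D_{n-1}(y_2,\ldots,y_n)|\leq C_0^nn^{n/2}\sum_{j\geq2}\frac{|y_j|}{|y_1|}.
\end{align*}
Therefore $\partial^\alpha\tau=\tau\,\partial^\alpha F+O(I_{k-1})$.

Finally, $\partial^\alpha\log\tau-\partial^\alpha\tau/\tau$ is a linear combination of products of at least two factors $\partial^{\alpha'}\tau/\tau$, whose orders $k_1,k_2,\ldots\geq1$ add up to $k$. Since $I_k$ is log-convex in $k$ and $I_1\leq1$, we have $\prod_jI_{k_j}\leq I_{k-1}$. This completes the proof.
\end{proof}

Fix $m\in\N$ and $\beta\in\{0,\frac12\}$ with $m+\beta>0$. Given finitely or countably many points $x_j\in\R$, let
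\begin{align*}
\nu(\xi)=\sum_{j\geq1}\epsilon_je^{-i\xi x_j},\qquad\epsilon_j=\epsilon2^{-j}e^{-|x_j|},\qquad\epsilon>0.
\end{align*}
All derivatives of $\nu$ are bounded. With $\chi$ as in Section \ref{sec:gas}, define an admissible $f$ by
\begin{align}\label{fsmall}
f(y)\frac{dy}{|y|}=\chi(\xi)(i\xi)^{-m-2}|\xi|^{-\beta}\nu(\xi)\,d\xi,\qquad\xi=\xi(y),\quad y\in\Y.
\end{align}
Then $|f(y)|\leq C\epsilon|y|^{-m-1-\beta}$, so $I_k(0)\leq C_k\epsilon$ for $k<m+1+\beta$. We fix $\epsilon$ so small that Lemma \ref{lem:lin} applies. Since $\Omega=\xi^2-\frac12+O(\xi^{-2})$, we get for $k=|\alpha|\leq m$, uniformly on $\R\times[0,T)$,
\begin{align}\label{lead}
\partial^\alpha u=6(-1)^{\alpha_2}e^{s/2}\int_\R\chi(\xi)(i\xi)^{k-m}|\xi|^{-\beta}\nu(\xi)e^{i\xi x-s\xi^2}\,d\xi+O\big(1+I_{k+1}(s)\big).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Take $\beta=\frac12$, and let $\{x_j\}$ be a dense subset of $E$. The error term in \eqref{lead} is $O(1)$. For $k<m$ the integrand is $O(|\xi|^{-3/2})$, so $\partial^\alpha u$ is bounded. For $k=m$, the integral equals
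\begin{align*}
\sum_j\epsilon_j\mathcal K(x-x_j,s)+O(1),\qquad\mathcal K(x,s):=\int_\R|\xi|^{-1/2}e^{i\xi x-s\xi^2}\,d\xi.
\end{align*}
The function $\mathcal K$ is a positive multiple of the convolution of $|x|^{-1/2}$ with the heat kernel. Hence $0<\mathcal K(x,s)\leq C|x|^{-1/2}$ and $\mathcal K(0,s)=cs^{-1/4}$. So $|\partial^\alpha u(x_j,t)|\to\infty$ for every $j$, while $\partial^\alpha u$ is bounded on every set at positive distance from $E$. As blow-up sets are closed, $\B(\partial^\alpha u)=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
We start with (ii). Take $\beta=0$ and the single point $x_1=0$, so that $\nu\equiv\epsilon_1$. For $k<m$ the error term in \eqref{lead} is $O(1)$. The integral is clearly bounded if $k\leq m-2$. If $k=m-1$, it vanishes at $x=0$, and its $x$-derivative is a multiple of the Fourier transform of $e^{-s\xi^2}-(1-\chi)e^{-s\xi^2}$. That Fourier transform is bounded in $L^1(\R)$ uniformly for $0<s\leq T$, so the integral is bounded in this case too. For $k=m$ and $x=0$, the integral equals $\epsilon_1\sqrt{\pi/s}+O(1)$, and $I_{m+1}(s)=O(1+|\log s|)$. This proves (ii).

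We turn to (i). For $T'<T$, all derivatives of $u$ are bounded on $\R\times[0,T']$. This follows from Definition \ref{def:schwartz} and \eqref{bsq}, with $\partial_x^ju_t$ bounded by interpolation between $\partial_x^ju$ and $\partial_x^ju_{tt}$. It justifies the uses of Duhamel's formula below. Write $\Delta=\partial_x^2$, and recall that $\|\partial_x^je^{h\Delta}\|_{L^\infty\to L^\infty}\leq Ch^{-j/2}$.

Let $|\alpha'|<m$, and set
\begin{align*}
U=\partial^{\alpha'}u,\qquad H=\partial^{\alpha'}(u+u^2),\qquad Z=U_t+U_{xx}.
\end{align*}
Then $U$ and $H$ are bounded. By \eqref{bsq}, $Z_t-Z_{xx}=H_{xx}$, so
\begin{align}\label{duh}
Z(t)=e^{t\Delta}Z(0)+\int_0^t\partial_x^2e^{(t-t')\Delta}H(t')\,dt'.
\end{align}
Consequently, for $0<h\leq T$ and $0\leq t<T$,
\begin{align*}
\|\partial_xe^{h\Delta}Z(t)\|_\infty\leq C+C\int_0^t(h+t-t')^{-3/2}\,dt'\leq Ch^{-1/2}.
\end{align*}
Now $\frac d{dh}e^{h\Delta}U(t+h)=e^{h\Delta}Z(t+h)$. Integrating over $0<h<s/2$ and differentiating in $x$, we obtain
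\begin{align*}
\|U_x(t)\|_\infty\leq\|\partial_xe^{s\Delta/2}U(t+s/2)\|_\infty+C\int_0^{s/2}h^{-1/2}\,dh\leq Cs^{-1/2}.
\end{align*}
This proves (i) for every $\alpha$ with $|\alpha|=m$ and $\alpha_1\geq1$.

If $\alpha=(0,m/2)$, take $\alpha'=(0,m/2-1)$. Then $H_x$ is bounded as well, so $Z$ is bounded by \eqref{duh}. Since $\partial^\alpha u=Z-U_{xx}$ and $U_{xx}$ has just been estimated, the proof is complete.
\end{proof}

\end{document}
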